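# ON THE UNIFORM EXPANSION OF MAPS WITH EXPANDING PERIODIC AND SRB MEASURES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A local diffeomorphism with positive Lyapunov exponents for every invariant measure is known to be uniformly expanding. We show that far fewer measures need to be tested when the derivative is Hölder continuous. For a topologically exact map without negative exponents, it suffices that the exponents be uniformly positive on periodic orbits and positive for the measures satisfying Pesin's entropy formula. The proof approximates nonhyperbolic measures, together with all their exponents, by repelling periodic orbits, and needs no dominated splitting. We also show that in the $C^1$ class uniform expansion can fail because of a single nonperiodic measure of zero entropy.

## 1. INTRODUCTION

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d$, without boundary, and $f:M\to M$ is a local diffeomorphism. One calls $f$ *uniformly expanding* when, for some $C>0$ and $\sigma>1$,

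$$\|(df^n_x)^{-1}\|\le C\sigma^{-n}\quad\text{for all }x\in M,\ n\ge1. \tag{1}$$

We write $\lambda_1(\mu)\le\dots\le\lambda_d(\mu)$ for the Lyapunov exponents of an ergodic probability measure $\mu$, and call $\mu$ *expanding* if $\lambda_1(\mu)>0$.

Alves, Araújo and Saussol [2, Theorem A] proved that a $C^1$ local diffeomorphism satisfies (1) provided that

$$\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|(df_{f^jx})^{-1}\|<0 \tag{2}$$

on a set of *total probability*, that is, of full measure for every invariant measure. Cao [7] replaced (2) by positivity of the exponents: *if every ergodic measure is expanding, then $f$ is uniformly expanding*. This also follows from Schreiber [18].

Later work sought to test fewer measures. The model is Mañé's theorem [15]: a $C^2$ local diffeomorphism of the circle whose periodic points are all repelling is uniformly expanding or conjugate to an irrational rotation. In higher dimensions, Castro, Oliveira and Pinheiro [8] and Dai [10] obtained criteria which assume (2), with a uniform bound, at periodic points. This is stronger than a bound on the eigenvalues. Dai [10, Theorem 2] also treats the eigenvalue condition, assuming a dominated splitting with a one-dimensional weak bundle.

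Our criterion uses the eigenvalues and assumes no splitting. We say that an ergodic measure $\mu$ is *of SRB type* if

$$h_\mu(f)\ge\int\log|\det df|\,d\mu .$$

When $\mu$ has no negative exponents, Ruelle's inequality [16] shows that this is exactly Pesin's entropy formula. We call $\mu$ *exceptional* if it gives positive mass to the set of points $y$ for which $\bigcup_{k\ge0}f^{-k}(y)$ is not dense. There are no exceptional measures when $f$ is *topologically exact*, meaning that every nonempty open set has an iterate equal to $M$. Consider the conditions:

- **(P)** the exponents of the repelling periodic orbits, if any, have a positive lower bound;
- **(S)** every ergodic measure of SRB type is expanding;
- **(X)** every exceptional ergodic measure is expanding.

In the following statements $0<\alpha\le1$.

**Theorem A.** *Let $f$ be a $C^{1+\alpha}$ local diffeomorphism whose Lyapunov exponents are nonnegative on a set of total probability. If (P), (S) and (X) hold, then $f$ is uniformly expanding.*

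Thus strict positivity is required only of three special classes of measures. The conditions are also necessary. In the next two situations no assumption on a set of total probability remains.

**Corollary B.** *A $C^{1+\alpha}$ local diffeomorphism which is topologically conjugate to a uniformly expanding map is uniformly expanding if and only if it satisfies (P) and (S).*

**Corollary C.** *Let $f$ be a topologically exact $C^{1+\alpha}$ local diffeomorphism satisfying (S), and suppose that the exponents of all its periodic orbits have a positive lower bound. If $d=2$, then $f$ is uniformly expanding. The same holds for any $d$, unless some ergodic measure has a negative, a zero and a positive exponent simultaneously.*

These results come from an approximation theorem. Periodic approximation of exponents is known for hyperbolic measures [14, 21], for Hölder cocycles over hyperbolic systems [13], and for $C^1$ generic diffeomorphisms [1]. Here the map is fixed, and the measure may have any number of zero exponents.

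**Theorem D.** *Let $f$ be a $C^{1+\alpha}$ local diffeomorphism satisfying (S), and let $\mu$ be a nonexceptional ergodic measure with $\lambda_1(\mu)\ge0$. There are measures $\mu_n$, each carried by a repelling periodic orbit, such that $\mu_n\to\mu$ weakly and $\lambda_i(\mu_n)\to\lambda_i(\mu)$ for $1\le i\le d$.*

Unlike [2, 7], we assume a Hölder derivative. This is unavoidable, as Theorems A and D and Corollary B all fail for $C^1$ maps.

**Theorem E.** *Given $\varepsilon>0$, there are a $C^1$ local diffeomorphism of $\mathbb T^3$, topologically conjugate to $z\mapsto2z$, and a nonatomic ergodic measure $\mu$ of zero entropy with exponents $0,\log2,2\log2$, such that $\lambda_1(\nu)\ge\log2-\varepsilon$ for every other ergodic measure $\nu$.*

Bochi [6] found this phenomenon for abstract continuous cocycles over the doubling map. Theorem E adapts his idea to the derivative of a map.

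## 2. PRELIMINARY LEMMAS

In this section $f$ is of class $C^{1+\alpha}$. Our statements do not depend on the metric, so we take the one induced by an embedding of $M$ in a Euclidean space. Let $m$ be the normalized volume, and put $S_n\varphi=\sum_{i<n}\varphi\circ f^i$.

Fix $r_0\in(0,1)$ below the convexity radius. Since $f$ is a covering, each $z\in f^{-k}(y)$ determines an *inverse branch* $h:B(y,r_0)\to M$ of $f^k$ with $h(y)=z$. We call $|h|=k$ its *order*.

A *cocycle of rank $D$* is an $\alpha$-Hölder map $A$ from $M$ to the endomorphisms of a Euclidean space $V$, together with a continuous family of $D$-dimensional subspaces $E_x\subset V$. We require that $A(x)$ map $E_{fx}$ isomorphically onto $E_x$ and vanish on $E_{fx}^\perp$. The basic example is $(df_x)^{-1}$ extended by zero, which we denote by $df^{-1}$. Exterior powers, tensor products and nonzero multiples give further examples. Put

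$$A^k(x)=A(x)A(fx)\cdots A(f^{k-1}x),\qquad A_h(y)=A^{|h|}(hy),$$

so that $A_{h'h}(y)=A_{h'}(hy)A_h(y)$. The top exponent

$$\chi(A,\mu)=\lim_N\frac1N\int\log\|A^N\|\,d\mu=\inf_N\frac1N\int\log\|A^N\|\,d\mu$$

is upper semicontinuous in $\mu$. If $D=1$, then $\wedge^2A=0$. In that case we set $\chi(\wedge^2A,\mu)=-\infty$, and the bounds needed for $\wedge^2A$ below hold trivially.

Let $\|\cdot\|_\alpha$ be the sum of the supremum norm and the Hölder constant. We have

$$A^k(x)-A^k(x')=\sum_{i<k}A^i(x)\big[A(f^ix)-A(f^ix')\big]A^{k-i-1}(f^{i+1}x'). \tag{3}$$

By (3) and compactness, there is $L\ge1$ such that every inverse branch of positive order satisfies

$$\|dh\|\le e^{L|h|},\qquad\|A_h\|_\alpha\le e^{L|h|},\qquad|A_h(y)v|\ge e^{-L|h|}|v|\quad(v\in E_y). \tag{4}$$

**Lemma 2.1.** *Let $A$ be a cocycle, $N\ge1$, $\varphi=\frac1N\log\|A^N\|$ and $\varepsilon>0$. There are $K,\delta_0>0$ such that*

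$$\log\|A^k(x')\|\le S_k\varphi(x)+\varepsilon k+K$$

*whenever $\operatorname{dist}(f^ix,f^ix')\le\delta_0$ for $0\le i<k$.*

*Proof.* For $0\le p<N$, cut $A^k(x')$ into blocks of length $N$ starting at times congruent to $p$ modulo $N$. This gives

$$\log\|A^k(x')\|\le N\sum_{i<k,\ i\equiv p}\varphi(f^ix')+K,$$

where $K$ depends only on $A$ and $N$. Average over $p$ and use the uniform continuity of $\varphi$. $\square$

The next lemma is a large deviation bound of a familiar kind; compare [22, 4]. Put $\varphi_N=\frac1N\log\|(df^N)^{-1}\|$ and $\psi=\log|\det df|$.

**Lemma 2.2.** *If (S) holds, there are $N\ge1$ and $a>0$ such that $m\{S_n\varphi_N\ge-an\}\le e^{-an}$ for all large $n$.*

*Proof.* Suppose not. Then for each $j$ there is $n_j\ge j2^j$ such that $X_j=\{S_{n_j}\varphi_{2^j}\ge-n_j/j\}$ has volume greater than $e^{-n_j/j}$. Let $m_j$ be the normalized restriction of $m$ to $X_j$, and let $\nu_j=\frac1{n_j}\sum_{i<n_j}f^i_*m_j$. Along a subsequence, $\nu_j$ converges to an invariant measure $\nu$.

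For $i\le j$, subadditivity bounds $\varphi_{2^j}$ above by an average of functions $\varphi_{2^i}\circ f^l$ with $l<2^j$. Their $\nu_j$-integrals differ from that of $\varphi_{2^i}$ by $O(2^j/n_j)$. Since $\int\varphi_{2^j}\,d\nu_j\ge-1/j$, we get $\int\varphi_{2^i}\,d\nu\ge0$ for every $i$. By Kingman's theorem, the average of $\lambda_1$ over the ergodic components of $\nu$ is at most zero.

Given $\eta>0$, take a finite partition $\mathcal P$ with $\nu$-null boundaries, on each atom of which $f$ is injective and $\psi$ oscillates by at most $\eta$. The map $f^n$ is injective on the atoms of $\mathcal P^n=\bigvee_{i<n}f^{-i}\mathcal P$. Changing variables gives $m(\mathcal P^n(x))\le e^{-S_n\psi(x)+n\eta}$, whence

$$\frac1{n_j}H_{m_j}(\mathcal P^{n_j})\ge\int\psi\,d\nu_j-\eta-\frac1j .$$

For fixed $q$, Misiurewicz's inequality [20, proof of Theorem 8.6] bounds the left side by $\frac1qH_{\nu_j}(\mathcal P^q)+\frac{2q}{n_j}\log\#\mathcal P$. Letting $j\to\infty$, then $q\to\infty$ and $\eta\to0$, we obtain $h_\nu(f)\ge\int\psi\,d\nu$.

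On the other hand, every ergodic $\nu'$ satisfies $h_{\nu'}(f)\le\int\psi\,d\nu'$. If $\nu'$ is not of SRB type, this holds by definition. Otherwise it follows from (S) and Ruelle's inequality $h_{\nu'}(f)\le\sum_i\max(\lambda_i(\nu'),0)$. By the ergodic decomposition of entropy, almost every component of $\nu$ is therefore of SRB type, and so is expanding. This contradicts the bound on the average of $\lambda_1$. $\square$

Given $\delta\in(0,r_0)$, a *$\rho$-connection from $y$ to $x$* is an inverse branch $h$ such that

$$h(B(y,\delta))\subset B(x,\rho)\quad\text{and}\quad\|dh\|\le\rho\ \text{ on }B(y,\delta).$$

For $\rho\le\delta$, a composition of successive $\rho$-connections is again one. A set $Y$ is *well connected* if there are $\delta$ and $C$ with the following property: for all small $\rho$, every $y\in Y$ has a $\rho$-connection of order at most $C\log(1/\rho)$ to every $x\in M$. The $\delta/2$-neighborhood of $Y$ is then well connected too, with $\delta/2$ in place of $\delta$.

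**Lemma 2.3.** *If (S) holds and $\mu$ is a nonexceptional ergodic measure, then there are well connected sets with $\mu$-measure arbitrarily close to one.*

*Proof.* We use hyperbolic times, as in [3]. Take $N,a$ from Lemma 2.2, and take $K,\delta_0$ from Lemma 2.1 for $df^{-1}$ and $\varepsilon=a/4$. Put $\delta_1=e^{-K-L}\min(\delta_0,r_0)$.

Let $Y_T$ be the open set of points whose preimages of order at most $T$ meet every open ball of radius $\delta_1/2$. Since $\mu$ is not exceptional, $\mu(Y_T)\to1$. We show that $Y_T$ is well connected with $\delta=e^{-LT}\delta_1/2$.

Let $x\in M$, let $\rho$ be small, and put $n=\lceil(d+4)a^{-1}\log(1/\rho)\rceil$. Then $e^{-an}<m(B(x,\rho/2))$, so some $z\in B(x,\rho/2)$ has $S_n\varphi_N(z)<-an$. Choose $k\in[0,n]$ minimizing $S_k\varphi_N(z)+ak/2$. Then

$$S_k\varphi_N(z)+\frac{ak}2\le-\frac{an}2,\qquad S_l\varphi_N(f^{k-l}z)\le-\frac{al}2\quad(0\le l\le k).$$

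Let $h_l$ be the branch of $f^l$ on $B(f^kz,\delta_1)$ sending $f^kz$ to $f^{k-l}z$. We claim that $\|dh_l\|\le e^K$. If this holds for smaller indices, then $\|dh_l\|\le e^{K+L}$. The relevant orbits therefore stay $\delta_0$-close, and Lemma 2.1 gives the claim for $l$. For $l=k$ the same lemma gives

$$\|dh_k\|\le e^{K-an/2}\le e^K\rho^2 .$$

If $y\in Y_T$, some branch $h'$ of order at most $T$ sends $B(y,\delta)$ into $B(f^kz,\delta_1)$. For small $\rho$, the composition $h_kh'$ is a $\rho$-connection from $y$ to $x$, of order at most $n+T$. $\square$

Inserting a connection in an orbit may destroy a zero exponent, by sending a neutral direction onto a contracted one. The next lemma is the key step. It shows that this cannot happen for all connections among $D+1$ points, and it needs no irreducibility assumption.

**Lemma 2.4.** *Let $Y$ be well connected and let $A$ have rank $D$. There is $C_1\ge1$ such that the following holds for all small $r$. For $1\le j\le D+1$, let $z_j\in Y$, $u_j\in E_{z_j}$ and $\ell_j:B(z_j,r)\to V^*$ satisfy*

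$$|u_j|\le1,\qquad\|\ell_j\|_\alpha\le1,\qquad\ell_j(z)|_{E_z^\perp}=0,\qquad|\ell_j(z_j)u_j|\ge r .$$

*Then there are $i<j$ and an $r$-connection $h$ from $z_j$ to $z_i$ such that*

$$|h|\le C_1\log(1/r)\quad\text{and}\quad|\ell_i(hz_j)A_h(z_j)u_j|\ge r^{C_1}.$$

*Proof.* All constants below depend only on $f$, $Y$ and $A$. We successively choose $r$-connections $h_j$ from $z_j$ to $z_{j-1}$, of order $O(\log(1/r))$. On $B(z_j,r)$ we define

$$\ell_{jj}=\ell_j,\qquad\ell_{ij}(z)=\ell_{i,j-1}(h_jz)A_{h_j}(z)\quad(i<j),\qquad\omega_j=\ell_{1j}\wedge\dots\wedge\ell_{jj}.$$

We show that at each stage either the conclusion is reached or, for a constant $c_j$,

$$\|\ell_{ij}\|_\alpha\le r^{-c_j}\quad(i\le j),\qquad|\omega_j(z_j)|\ge r^{c_j}. \tag{5}$$

For $j=1$, (5) holds with $c_1=1$. Assume (5) for $j-1$. By Hölder continuity, there is a constant $c'\ge1$ such that $|\omega_{j-1}|\ge r^{c_{j-1}}/2$ on $B(z_{j-1},r^{c'})$. Let $h_j$ be an $r^{c'}$-connection from $z_j$ to $z_{j-1}$, of order at most $Cc'\log(1/r)$.

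The form $\omega'=(\ell_{1j}\wedge\dots\wedge\ell_{j-1,j})(z_j)$ is the pullback of $\omega_{j-1}(h_jz_j)$ by the isomorphism $A_{h_j}(z_j):E_{z_j}\to E_{h_jz_j}$. Hence (4) gives a constant $c$ with

$$\|\ell_{ij}\|_\alpha\le r^{-c}\quad(i\le j),\qquad|\omega'|\ge r^c .$$

Contracting $\omega_j(z_j)=\omega'\wedge\ell_j(z_j)$ with $u_j$ gives

$$\iota_{u_j}\omega_j(z_j)=(\iota_{u_j}\omega')\wedge\ell_j(z_j)\pm(\ell_j(z_j)u_j)\,\omega' .$$

Therefore

$$r^{1+c}\le|\omega_j(z_j)|+Dr^{-Dc}\max_{i<j}|\ell_{ij}(z_j)u_j| .$$

If the last term is at least $r^{1+c}/2$, the conclusion holds with $h=h_{i+1}\cdots h_j$ for a maximizing $i$. Otherwise (5) holds for $j$.

Finally, (5) is impossible for $j=D+1$, because $\omega_{D+1}(z_{D+1})$ is a product of $D+1$ covectors on a space of dimension $D$. $\square$

We shall also need a simple form of the avalanche principle of Goldstein and Schlag [11].

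**Lemma 2.5.** *Let $0<\tau\le1$, and let $P_1,P_2,\dots$ be endomorphisms of $V$ with*

$$\|P_k\|\le\tau^{-1},\qquad\|P_{k+1}P_k\|\ge\tau,\qquad\|\wedge^2P_k\|\le\tau^4/4 .$$

*Then $\|P_k\cdots P_1\|\ge(\tau^2/2)^k$ for every $k$.*

*Proof.* For endomorphisms $P,Q,R$, unit vectors $v,v'$ and unit covectors $\xi,\xi'$,

$$(\xi RQPv)(\xi'Qv')-(\xi RQv')(\xi'QPv)=(\xi R\wedge\xi')(\wedge^2Q)(Pv\wedge v').$$

It follows that $\|RQ\|\|QP\|\le\|RQP\|\|Q\|+\|R\|\|P\|\|\wedge^2Q\|$. With $a_k=\|P_k\cdots P_1\|$ and $a_0=1$, this yields

$$\tau a_k\le\tau^{-1}a_{k+1}+\tau^3a_{k-1}/4 .$$

So $a_k\ge\tau^2a_{k-1}/2$ implies $a_{k+1}\ge\tau^2a_k/2$. The induction starts because $a_1\ge\tau^2$. $\square$

## 3. PROOFS OF MAIN RESULTS

We first prove a version of Theorem D for the top exponent of a single cocycle.

**Proposition 3.1.** *Let $f$ and $\mu$ be as in Theorem D. Let $A$ be a cocycle with $\chi(A,\mu)=0$ and $\chi(\wedge^2A,\mu)<0$. There are measures $\mu_k\to\mu$, carried by repelling periodic orbits, with $\liminf\chi(A,\mu_k)\ge0$.*

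*Proof.* Let $D$ be the rank of $A$, put $J=D+2$, and fix $\gamma>0$ with $\chi(\wedge^2A,\mu)<-2\gamma$. By Lemma 2.3 there is a well connected set $Y_0$ with $\mu(Y_0)>1-1/(2J+2)$. Let $Y$ be a well connected neighborhood of $Y_0$ of fixed radius, and take $C_1$ from Lemma 2.4.

Let $\varepsilon\in(0,\gamma/3)$ be small, and let $n$ be large in terms of $\varepsilon$. It matters that $C_1$ depends on neither.

*Step 1: typical inverse branches.* Choose $N$ so that the functions $\varphi$ of Lemma 2.1 for $df^{-1}$, $A$ and $\wedge^2A$ have $\mu$-integrals less than $\varepsilon$, $\varepsilon$ and $-2\gamma$, respectively. The first bound is possible because $\lambda_1(\mu)\ge0$.

There are points $x_j=f^{(J-j)n}x_J\in Y_0$, for $0\le j\le J$, such that:

- $S_l\varphi(f^ix_J)\le l\int\varphi\,d\mu+\varepsilon n$ for these three functions, whenever $i+l\le Jn$;
- $\|A^{2n}(x_j)\|\ge e^{-\varepsilon n}$ for each $j$;
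- each measure $\frac1n\sum_{i<n}\delta_{f^ix_j}$ is $\varepsilon$-close to $\mu$ in the Wasserstein distance.

Indeed, all the $x_j$ lie in $Y_0$ with probability greater than $1/2$. By the theorems of Birkhoff and Kingman, the three listed properties hold with probability tending to one.

Put $\rho=e^{-13\varepsilon n}$, and let $g_j$ be the branch of $f^n$ on $B(x_{j-1},\rho)$ with $g_j(x_{j-1})=x_j$. Each map $f^{n-l}g_j$, for $0\le l\le n$, is $e^{4\varepsilon n}$-Lipschitz. To see this, assume it for smaller indices. The orbits involved then stay within $e^{L+4\varepsilon n}\rho\le\delta_0$ of the orbit of $x_j$, and Lemma 2.1 gives the bound $e^{3\varepsilon n+K}\le e^{4\varepsilon n}$.

The same lemma bounds by $e^{4\varepsilon n}$ every product of consecutive factors of $A_{g_j}$. Using (3), and applying the lemma also to $\wedge^2A$, we obtain

$$\|dg_j\|\le\frac1{2\rho},\qquad\|A_{g_j}\|_\alpha\le\frac1\rho,\qquad\|\wedge^2A_{g_j}\|\le e^{-\gamma n}\quad\text{on }B(x_{j-1},\rho). \tag{6}$$

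Put $r=\rho^{J+5/\alpha}$, and let $O_j$ be the closed ball of radius $r\rho^{-j}$ around $x_j$. By (6), the $r$-neighborhood of $g_j(O_{j-1})$ lies in $O_j$. The Hölder constant of $A_{g_{j+1}g_j}$ on $O_{j-1}$ is at most $2\rho^{-3}$. Thus, for $1\le j<J$,

$$\|A_{g_{j+1}g_j}(y)\|\ge e^{-\varepsilon n}-2\rho^2\ge\rho\quad\text{for all }y\in O_{j-1}. \tag{7}$$

*Step 2: choice of connections.* We claim that some $j\in\{2,\dots,J-1\}$ has the following property. For every $y\in O_{j-1}$ there are $1\le i<j$ and an inverse branch $h:O_j\to O_i$ with

$$|h|\le C_1\log(1/r),\qquad\|dh\|\le r,\qquad\|A_{g_{i+1}hg_j}(y)\|\ge r^{C_1}. \tag{8}$$

Suppose not. For each such $j$ choose $y_j\in O_{j-1}$ where the property fails, and choose $y_1\in O_0$ arbitrarily. Put $z_j=g_j(y_j)$, which lies in $Y$. By (7), there are unit vectors $v_j$ and unit covectors $\xi_j$ such that

$$u_j=\rho A_{g_j}(y_j)v_j\quad\text{and}\quad\ell_j(z)=\rho\,\xi_jA_{g_{j+1}}(z)$$

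satisfy $|\ell_j(z_j)u_j|\ge\rho^3\ge r$. By (6), Lemma 2.4 applies to these $J-1=D+1$ points. The resulting connection sends $B(z_j,\delta)\supset O_j$ into $B(z_i,r)\subset O_i$, and satisfies (8) at $y_j$. This contradiction proves the claim.

*Step 3: closing.* Fix this $j$. For each $y\in O_{j-1}$ choose $i,h$ as in (8) and set

$$G_y=g_{j-1}\circ\dots\circ g_{i+1}\circ(h\circ g_j):O_{j-1}\to O_{j-1},$$

which means $h\circ g_j$ when $i=j-1$. Then $\|dG_y\|\le r\rho^{-J}\le1/2$.

Only finitely many branches occur, since their orders are bounded. So there is $\eta>0$ such that the last inequality in (8) persists, with $r^{C_1}/2$ and the same $i,h$, at all points of $O_{j-1}$ within $2\eta$ of $y$.

Take $w_0\in O_{j-1}$ and define $w_{t+1}=G_{w_t}(w_t)$. By compactness there are $s<t$ with $\operatorname{dist}(w_s,w_t)\le\eta$. The contraction $G=G_{w_{t-1}}\cdots G_{w_s}$ has a fixed point $q$ within $2\eta$ of $w_s$. The successive images of $q$ under the factors of $G$ stay within $2\eta$ of the corresponding points $w_l$. As $G$ is a contracting inverse branch, $q$ is a repelling periodic point of $f$. Let $\mu_q$ be the invariant measure on its orbit.

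*Step 4: the exponent.* Write the periodic repetition of $G$ as a sequence of blocks, each of the form $g_l$ or $hg_j$. Let $P_1,P_2,\dots$ be the values of the cocycle on these blocks along the orbit of $q$.

Put $\kappa=r^{LC_1}$. By (4), the cocycle along a connection changes the length of a vector in the fiber by a factor between $\kappa$ and $\kappa^{-1}$. Each pair of consecutive blocks is a composition appearing in (7) or (8), possibly followed by one connection. Hence

$$\|P_k\|\le(\kappa\rho)^{-1},\qquad\|P_{k+1}P_k\|\ge\kappa r^{C_1}/2,\qquad\|\wedge^2P_k\|\le\kappa^{-2}e^{-\gamma n}.$$

There is $C_2$, independent of $\varepsilon$ and $n$, such that $\tau=e^{-C_2\varepsilon n}\le\kappa r^{C_1}/2$. If $7C_2\varepsilon<\gamma$, then Lemma 2.5 applies with this $\tau$. Every block has order at least $n$, so

$$\chi(A,\mu_q)\ge\frac1n\log\frac{\tau^2}2\ge-3C_2\varepsilon .$$

The connections occupy a proportion at most $C_1\log(1/r)/n=O(\varepsilon)$ of the orbit of $q$. The rest consists of pieces of length $n$, each staying within $e^{-9\varepsilon n}$ of the orbit of some $x_l$. Thus $\mu_q$ is $O(\varepsilon)$-close to $\mu$. Letting $\varepsilon\to0$ finishes the proof. $\square$

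*Proof of Theorem D.* We use exterior powers, as in [13, 21]. Put $\Lambda_k=\lambda_1+\dots+\lambda_k$ and $\Lambda_0=0$. Then $\chi(\wedge^kdf^{-1},\nu)=-\Lambda_k(\nu)$ for ergodic $\nu$, so $\Lambda_k$ is lower semicontinuous.

Let $I$ consist of $d$ and of all $k<d$ with $\lambda_k(\mu)<\lambda_{k+1}(\mu)$, and define

$$A=\bigotimes_{k\in I}e^{\Lambda_k(\mu)}\wedge^kdf^{-1}.$$

With respect to $\mu$, the top exponent of each factor is zero and has multiplicity one. The same is then true of $A$, so Proposition 3.1 applies. It gives $\mu_n\to\mu$ with

$$\liminf_n\sum_{k\in I}\big(\Lambda_k(\mu)-\Lambda_k(\mu_n)\big)\ge0 .$$

By lower semicontinuity, $\Lambda_k(\mu_n)\to\Lambda_k(\mu)$ for each $k\in I$.

The function $k\mapsto\Lambda_k(\mu_n)$ is convex, while $k\mapsto\Lambda_k(\mu)$ is affine between consecutive elements of $I\cup\{0\}$. Hence $\limsup_n\Lambda_k(\mu_n)\le\Lambda_k(\mu)$ for every $k$. Semicontinuity now gives convergence of all the $\Lambda_k$, and so of all the exponents. $\square$

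*Proof of Theorem A.* Suppose that $f$ is not uniformly expanding. By the theorem of [7, 18] stated in the introduction, some ergodic $\mu$ has $\lambda_1(\mu)\le0$, and therefore $\lambda_1(\mu)=0$. By (X), this measure is not exceptional. Theorem D gives repelling periodic orbits whose smallest exponents tend to zero, contradicting (P). $\square$

*Proof of Corollary B.* A uniformly expanding map of a connected manifold is topologically exact and positively expansive [19], and $f$ inherits both properties. In particular (X) holds.

If an ergodic measure had a negative exponent, the stable manifold theorem for $C^{1+\alpha}$ maps [17] would give distinct points whose forward orbits stay arbitrarily close. This contradicts positive expansiveness, so Theorem A applies. The converse follows from (1). $\square$

*Proof of Corollary C.* Suppose that $f$ is not uniformly expanding. By Theorem A, some ergodic $\mu$ has a negative exponent. By (S) it is not of SRB type. The sum of its exponents therefore exceeds $h_\mu(f)\ge0$, so it also has a positive exponent.

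Katok's closing lemma [14], extended to noninvertible $C^{1+\alpha}$ maps in [9], associates to an ergodic measure without zero exponents a hyperbolic periodic orbit with the same number of negative exponents. All periodic orbits of $f$ are repelling, so $\mu$ must have a zero exponent as well. This requires $d\ge3$. $\square$

*Proof of Theorem E.* Following Bochi [6], we approach a nonuniformly hyperbolic cocycle very slowly along a path of cocycles with bounded products. He takes the path from [5]. Here we construct one explicitly. In this proof matrices are multiplied in the usual forward order.

*Step 1: the path.* For a dyadic integer $\omega\in\mathbb Z_2$ and $j\ge0$, put $e_j(\omega)=\pm1$ if $\omega\equiv\pm2^j\pmod{2^{j+2}}$, and $e_j(\omega)=0$ otherwise. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty]$. Write $R_\theta$ for the rotation by $\theta$. For a parameter $a\ge0$ and for $s\in[0,\infty]$, set

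$$\theta_s=\sum_{j\ge0}\zeta(s-j)2^{-j}e_j,\qquad H_s=\operatorname{diag}(e^{a\zeta(s)},e^{-a\zeta(s)}),\qquad B_s(\omega)=R_{\theta_s(\omega+1)}H_s^{(-1)^\omega}.$$

Then $B_0=\mathrm{Id}$, and $B_s\to B_\infty$ uniformly. Both $B_s$ and $\partial_sB_s$ are uniformly bounded. If $s\le k$, then $B_s(\omega)$ depends only on $\omega$ modulo $2^{k+1}$.

Put $P_j=R_{-\theta_s(2^j)}B_s(2^j-1)\cdots B_s(0)$. Since $\theta_s(2^j+l)=-\theta_s(2^j-l)$ for $0<l<2^j$, we have

$$P_0=H_s,\qquad P_{j+1}=P_j^{-1}R_{\theta_s(2^j)}P_j. \tag{9}$$

For $s\le k$, (9) shows that the product over the full period $2^{k+1}$ is the identity. So $Q_s(\omega)=B_s(\omega-1)\cdots B_s(0)$ has period $2^{k+1}$ in $\omega\in\mathbb N$, and extends to $\mathbb Z_2$.

For finite $s$ define norms $|v|_{s,\omega}=e^{\beta(s)}|Q_s(\omega)^{-1}v|$. Here $\beta$ is smooth, $\beta(0)=0$, and $\beta$ grows fast enough to make these norms nondecreasing in $s$. Then

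$$|v|\le|v|_{s,\omega},\qquad|B_s(\omega)v|_{s,\omega+1}=|v|_{s,\omega}. \tag{10}$$

Now take $s=\infty$. By (9) and the singular value decomposition,

$$\sin(2^{-j})\|P_j\|^2\le\|P_{j+1}\|\le\|P_j\|^2 .$$

Hence $2^{-j}\log\|P_j\|$ converges, uniformly in $a$, to a continuous function $\lambda(a)$. We have $\lambda(0)=0$, and $a-\lambda(a)$ is bounded. Fix $a$ with $\lambda(a)=\log2$.

This number is the top exponent of $B_\infty$ over $\omega\mapsto\omega+1$. Indeed, every product of length $2^j$ starting in $2^j\mathbb Z_2$ equals $P_j^{\pm1}$ up to a rotation, so the exponent is at most $\lambda(a)$. For the reverse inequality, apply the block decomposition in the proof of Lemma 2.1 to the orbit of $0$, and use the unique ergodicity of $\omega\mapsto\omega+1$.

*Step 2: the map.* Let $\Gamma\subset\mathbb T$ be the Cantor set of points whose binary expansions lie in the subshift generated by $0\mapsto01$, $1\mapsto00$. This is a regular Toeplitz system [12]. Thus doubling on $\Gamma$ is minimal and uniquely ergodic with zero entropy, and there is a continuous $p:\Gamma\to\mathbb Z_2$ with $p(2x)=p(x)+1$.

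Extend $p$ to $\mathbb T$ by taking its value at a nearest point of $\Gamma$. For each $k$ there is $r_k>0$ such that, within distance $r_k$ of $\Gamma$, the class of $p$ modulo $2^{k+1}$ is locally constant and satisfies $p(2x)\equiv p(x)+1$.

Write $z=(x,y)\in\mathbb T\times\mathbb T^2$ and $Z=\Gamma\times\{0\}$. Let $\varrho$ be a regularized distance to $Z$: it is smooth off $Z$, comparable to $\operatorname{dist}(\cdot,Z)$, and has bounded gradient. Put

$$t(z)=-\log\varrho(z),\qquad s(z)=\sigma(t(z)),$$

with $s=\infty$ on $Z$. Here $\sigma$ is smooth, nondecreasing and unbounded, and vanishes on $(-\infty,t_0]$.

Take $t_0$ large and $\sigma$ slowly growing, so that $t(z)\ge t_0$ implies $|y|<1/4$ and, off $Z$,

$$s(z)<k\quad\text{and}\quad\operatorname{dist}(z,Z)<r_k\quad\text{for some }k. \tag{11}$$

Define

$$f(x,y)=\big(2x,\ 2B_{s(z)}(p(x))\,y\big)\quad\text{if }t(z)\ge t_0,$$

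and $f(z)=2z$ elsewhere. By (11), $f$ is smooth off $Z$. Since $|y|=O(\varrho(z))$,

$$df_z=\operatorname{diag}\big(2,\,2B_{s(z)}(p(x))\big)+O\big(\sigma'(t(z))\big). \tag{12}$$

At a point of $Z$, the definition shows that $f$ is differentiable, with derivative $\operatorname{diag}(2,2B_\infty(p(x)))$. So $f$ is a $C^1$ local diffeomorphism provided that $\sigma'$ is small and tends to zero. The unique invariant measure $\mu$ on $Z$ is nonatomic, has zero entropy, and has exponents $0,\log2,2\log2$.

*Step 3: the other measures.* We may assume $\varepsilon<\log2$. For $z\notin Z$ and a vector $v$ tangent to the fiber $\mathbb T^2$, put $|v|_z=|v|_{s(z),p(x)}$. We arrange that

$$|df_zv|_{fz}\ge2e^{-\varepsilon}|v|_z\quad\text{whenever }z,fz\notin Z. \tag{13}$$

For $t(z)\le t_0$ this follows from (10). Suppose that $t(z)>t_0$. There is $b>0$, independent of $\sigma$, with $t(fz)\ge t(z)-b$. Write $s=s(z)$ and $s'=\sigma(t(z)-b)$, so that $s'\le\min(s,s(fz))$. Monotonicity of the norms and (11) give

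$$|df_zv|_{fz}\ge|df_zv|_{s',p(x)+1}.$$

By (10) and (12), the right side is at least $2e^{-\varepsilon}|v|_z$ once $s-s'$ and $\sigma'(t(z))$ are below a positive threshold. This threshold is uniform for $s$ in a bounded interval. So (13) holds if $\sigma$ crosses each interval $[k,k+1]$ slowly enough.

Let $\nu\ne\mu$ be ergodic. Almost every orbit avoids $Z$ and returns infinitely often to a compact subset of its complement. By (13), the exponents along the fiber are at least $\log2-\varepsilon$. The remaining exponent is that of the base, namely $\log2$.

*Step 4: the conjugacy.* Lift $f$ to a diffeomorphism $F$ of $\mathbb R^3$ such that $F(z)-2z$ is periodic. As in [19], $\Psi=\lim2^{-n}F^n$ is continuous and at bounded distance from the identity, hence onto. It commutes with integer translations, preserves $x$, and satisfies $\Psi F=2\Psi$. It remains to prove that it is injective.

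Suppose that $\Psi(z)=\Psi(z')$. Then $F^nz$ and $F^nz'$ lie in the same fiber, at bounded distance. Enclose them in a square of bounded perimeter with sides on the lines $y_i\in\frac12+\mathbb Z$. On its boundary $s=0$, and the preimages of the boundary avoid the lift of $Z$.

By (10) and (13), the image of this boundary under $F^{-n}$ has length $O((2e^{-\varepsilon})^{-n})$. It is a Jordan curve enclosing $z$ and $z'$ in their fiber. Letting $n\to\infty$ gives $z=z'$. $\square$

## 4. FINAL REMARKS

We close with some comments on the hypotheses.

**Periodic orbits.** It is not enough to replace (P) by the requirement that all periodic orbits be repelling. Let $b:\mathbb T\to[0,1]$ be smooth and equal to $1$ exactly on the set $\Gamma$ above. Consider the map of $\mathbb T^2$ given by

$$f(x,y)=\Big(2x,\ 2y-\frac{b(x)}{2\pi}\sin2\pi y\Big).$$

Its derivative along the fiber is at least $1$, with equality only on $\Gamma\times\{0\}$. Distances along the lifted fibers grow without bound, so the map $\Psi$ of Step 4 conjugates $f$ to $z\mapsto2z$. The only nonexpanding ergodic measure is the one on $\Gamma\times\{0\}$, which is neither periodic nor of SRB type.

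**Measures of SRB type.** An irrational rotation satisfies every hypothesis of Theorem A except (S), so (S) cannot be omitted there. We have not determined whether it can be omitted from Corollary B. Its only role in Theorems A and D is to supply the connections of Lemma 2.3.

**Negative exponents and exceptional measures.** We do not know whether the alternative left in Corollary C can occur when $d\ge3$. Nor do we know whether (X) follows from the other hypotheses of Theorem A.
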